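# A short proof of the hyperbolic-cosine lower bound for detecting positive correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias-Castro, Bubeck and Lugosi stated a general lower bound on the risk of detecting a set of equicorrelated coordinates in a Gaussian sample. We give a self-contained one-page proof, with the same constants and a wider range of the free parameter. The optimal test is invariant under rotations of the sample, so the hidden Gaussian factor can be replaced by a vector of random signs with the same length. This removes the multivariate optimization in the original proof, which we show is solved incorrectly there.

## 1. The theorem

Fix $\rho\in(0,1)$ and a nonempty family $\mathcal C$ of subsets of $\{1,\dots,n\}$. We observe an $m\times n$ matrix $X$ whose rows are i.i.d. centered Gaussian vectors with unit variances. Under $P_0$ the coordinates of a row are independent. Under $P_S$, for $S\in\mathcal C$, distinct coordinates in $S$ have correlation $\rho$ and all other pairs are uncorrelated. The Bayes risk is

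$$
R^*=\inf_{f}\Big\{P_0(f=1)+\frac1{|\mathcal C|}\sum_{S\in\mathcal C}P_S(f=0)\Big\},
$$

where $f$ ranges over measurable functions $\mathbb R^{m\times n}\to\{0,1\}$.

Let $Z=|S\cap S'|$, where $S,S'$ are independent and uniform on $\mathcal C$. For $a\ge0$ put

$$
\xi_a=\frac{\rho a^2}{1-\rho^2},\qquad
\nu_a=\frac{\rho a^2}{1+\rho}-\frac12\log(1-\rho^2).
$$

**Theorem 1.** *For every $a\ge1$,*

$$
R^*\ \ge\ \mathbb P(\chi_m^2\le ma^2)\left(1-\frac12\sqrt{\mathbb E\min\big[e^{m\nu_aZ},\ \cosh^m(\xi_aZ)\big]-1}\right).
$$

### Previous work

For $a\ge\sqrt3$, this is the main theorem of Arias-Castro, Bubeck and Lugosi [1, Section 2]. Their lower bounds for the block, clique and perfect matching models are all derived from it. They had earlier proved the case $m=1$, with the exponential term only, in [2, Theorem 2.1].

The only argument I know for the full statement is the one in [1]. Castro, Lugosi and Savalle [6, Proposition 8] state a version for $\rho<0.9$ with other constants, and refer to that argument for the proof. For the related spiked covariance model, Berthet and Rigollet [4, Section 5] compute the second moment of the likelihood ratio directly. That method cannot give Theorem 1, because here the second moment is infinite as soon as $\rho(|S|-1)\ge1$ for some $S\in\mathcal C$.

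### What is new

The new step is an exact reduction, by rotation invariance, to a hidden factor whose coordinates all have the same absolute value. What remains is one Gaussian integral and a convex function checked at two endpoints. The proof has no case distinctions and extends the range from $a\ge\sqrt3$ to $a\ge1$. It also avoids a false inequality used in [1], discussed in Section 3.

Several ingredients are old, and all are derived below. The common-factor representation is Berman's [3]. Conditioning on the factor before taking a second moment comes from [2], and averaging over signs to produce the hyperbolic cosine comes from [1]. Rotation invariance of Gaussian samples is classical. Brennan, Bresler and Huleihel [5] use it in reductions to sparse PCA to turn a non-Gaussian factor into a nearly Gaussian one. We use it in the opposite direction.

## 2. Proof of Theorem 1

Write $\mathbb E_0$ for expectation under $P_0$, and put $b=(1-\rho^2)^{-1/2}$.

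**Step 1: replace the Gaussian factor by signs.** For $v\in\mathbb R^m$, let $P_{S,v}$ be the law under which the columns of $X$ are independent, those in $S$ being $N(\sqrt\rho\,v,(1-\rho)I_m)$ and the others $N(0,I_m)$. Taking $v$ to be a random vector $V\sim N(0,I_m)$ gives $P_S$, because the entries are then jointly Gaussian and centered with the required covariances.

The infimum $R^*$ is attained by the likelihood ratio test $f$. The densities of $P_0$ and of every $P_S$ depend only on $X^{\mathsf T}X$, so $f(OX)=f(X)$ for every orthogonal $m\times m$ matrix $O$. The map $X\mapsto OX$ carries $P_{S,v}$ to $P_{S,Ov}$. Hence **$P_{S,v}(f=0)$ depends on $v$ only through $\|v\|$.**

We may therefore replace $V$ by $r\varepsilon$, where $r=\|V\|/\sqrt m$ and $\varepsilon$ is an independent uniform element of $\{\pm1\}^m$. With $Q_r=\mathbb E_{S,\varepsilon}P_{S,r\varepsilon}$ and $L_r=dQ_r/dP_0$, this gives

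$$
R^*=\mathbb E_r\big[P_0(f=1)+Q_r(f=0)\big].
$$

For each fixed $r$ the bracket is nonnegative, and by Cauchy–Schwarz

$$
P_0(f=1)+Q_r(f=0)=1-\mathbb E_0\big[(L_r-1)(f-\tfrac12)\big]\ \ge\ 1-\tfrac12\sqrt{\mathbb E_0L_r^2-1}.
$$

Since $\mathbb P(r\le a)=\mathbb P(\chi^2_m\le ma^2)$, it remains to show that

$$
\mathbb E_0L_r^2\le\mathbb E\min\big[e^{m\nu_aZ},\ \cosh^m(\xi_aZ)\big]\qquad\text{for every fixed } r\in[0,a]. \tag{1}
$$

**Step 2: compute the second moment.** Let $\varphi$ be the $N(0,1)$ density, and let $\ell_u$ be the $N(\sqrt\rho\,u,1-\rho)$ density divided by $\varphi$. For $u,u'\in\{\pm r\}$, completing the square gives

$$
\ell_u(x)\ell_{u'}(x)\varphi(x)=\frac{1}{(1-\rho)\sqrt{2\pi}}
\exp\left(\frac{\rho(uu'-\rho r^2)}{1-\rho^2}-\frac{1+\rho}{2(1-\rho)}\Big(x-\frac{\sqrt\rho\,(u+u')}{1+\rho}\Big)^2\right).
$$

Thus $\int\ell_{rs}\,\ell_{rs'}\,\varphi=b\,e^{\xi_r(ss'-\rho)}$ for $s,s'\in\{\pm1\}$.

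We have $L_r=\mathbb E_{S,\varepsilon}\prod_{t=1}^m\prod_{i\in S}\ell_{r\varepsilon_t}(X_{ti})$. Expand $L_r^2$ using an independent copy $(S',\varepsilon')$ of $(S,\varepsilon)$. Columns outside $S\cap S'$ integrate to $1$, and the products $\varepsilon_t\varepsilon_t'$ are independent uniform signs. Therefore

$$
\mathbb E_0L_r^2=\mathbb E\prod_{t=1}^m\Big(b\,e^{\xi_r(\varepsilon_t\varepsilon'_t-\rho)}\Big)^{Z}
=\mathbb E\big[F_Z(\xi_r)^m\big],
\qquad F_z(x):=b^ze^{-\rho xz}\cosh(xz). \tag{2}
$$

**Step 3: check two endpoints.** Let $z\ge0$ be an integer and let $0\le x\le\xi_a$. Since $\cosh(xz)\le e^{xz}$,

$$
F_z(x)\le b^ze^{(1-\rho)\xi_az}=e^{\nu_az}.
$$

The function $F_z$ is a positive combination of two exponentials, so it is convex. To prove $F_z(x)\le\cosh(\xi_az)$, it therefore suffices to check $x=\xi_a$ and $x=0$. Since $a\ge1$, we have $\rho\le\xi_1\le\xi_a\le\sinh\xi_a$, and so

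$$
b^2=1+\rho\xi_1\le\min\big[e^{2\rho\xi_a},\ \cosh^2\xi_a\big].
$$

The first bound gives $F_z(\xi_a)\le\cosh(\xi_az)$. The second gives $F_z(0)=b^z\le\cosh^z\xi_a\le\cosh(\xi_az)$, by convexity of $y\mapsto y^z$ on $(0,\infty)$.

Taking $x=\xi_r$ and $z=Z$, we see that (2) implies (1). ∎

## 3. Comparison with the original argument

This section is not needed for the proof.

Put $h(c)=e^{-\rho c}\cosh c$. The argument in [1] conditions on all $m$ absolute values $u_t=|V_t|$. The resulting second moment is

$$
M(u)=\mathbb E\Big[b^{mZ}\prod_{t=1}^m h(\xi_1Zu_t^2)\Big],
$$

which must be bounded over the ball $\|u\|^2\le ma^2$. This is done in two stages.

First, an appeal to the Karush–Kuhn–Tucker conditions asserts that all $u_t^2$ are equal at a local maximum. This yields inequality (2.3) of [1]:

$$
\prod_{t=1}^m h(\xi_1Zu_t^2)\le\Big(\max_{0\le c\le\xi_aZ}h(c)\Big)^m. \tag{3}
$$

Second, the maximum on the right is located by treating $\rho\ge1/2$ and $\rho\le1/2$ separately. The latter case uses two derivatives of the inverse function of $c\mapsto c^{-1}\log\cosh c$.

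Step 1 above eliminates the first stage, and Step 3 replaces the second.

Inequality (3) is in fact false. The function $\log h$ is strictly convex, so for fixed $\|u\|$ equal coordinates *minimize* the product. For example, take $m=2$, $\rho=1/2$, $a^2=3$, $Z=1$ and $u=(\sqrt6,0)$. The left side of (3) is $e^{-2}\cosh4\approx3.70$, while the right side is $e^{-2}\cosh^22\approx1.92$.

Solving the maximization correctly would not repair the argument. Since $h(c)\ge\frac12e^{(1-\rho)c}$,

$$
M(a\sqrt m,0,\dots,0)\ \ge\ \tfrac12\,\mathbb E\,e^{m\nu_aZ}.
$$

So a bound that is uniform over the ball improves on the exponential term by at most a factor of $2$, and the gain from the hyperbolic cosine is lost. Step 1 shows that the coordinates may nevertheless be taken equal, because the error probability of the optimal test does not depend on the direction of $V$. The theorem of [1] is thus correct as stated.

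## Appendix: the clique number bound

The other theorem of [1], in its Section 7, is a lower bound on the clique number of a random geometric graph. It is deduced there from Theorem 1, a result on testing with cliques, and a variance bound for configuration functions. It too has a short direct proof, with the same constants. The device of forcing a clique through large first coordinates also appears in Deka, Luo and Wu [7, Section 4].

**Theorem 2.** *Join two of $n$ independent uniform points on the unit sphere of $\mathbb R^d$ when their inner product is nonnegative. Let $\omega$ be the clique number, and put $\Lambda=\log(16n\log2)$. If $d\ge7\Lambda/16$, then every median of $\omega$ is at least*

$$
K=\frac1{16}\exp\Big(\frac{49\,\Lambda^2}{5120\,d}\Big).
$$

*Proof.* Put $T=\Lambda^2/d\le16\Lambda/7$ and $k=\lceil K\rceil$. We may assume $K>1$. Then $T>289$, $\Lambda>126$, and $k\le2K\le e^{T/100}\le e^{\Lambda/40}$.

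Realize the points as the directions of independent standard Gaussian vectors $(g_i,H_i)\in\mathbb R\times\mathbb R^{d-1}$. The number $N$ of indices with $g_i\ge\sqrt\Lambda$ is binomial, with mean

$$
\mu\ge n\,\varphi(\sqrt\Lambda+1)\ge e^{\Lambda/2-\sqrt\Lambda-4}\ge e^{\Lambda/4}\ge2k.
$$

By Chebyshev's inequality, $\mathbb P(N<k)\le4/\mu\le 4e^{-\Lambda/4}$.

When $N\ge k$, select the first $k$ such indices. The selection is independent of the $H_i$. Two selected points can be nonadjacent only if $\langle H_i,H_j\rangle<-\Lambda$. With $\lambda=\Lambda/(4d)\le4/7$, Chernoff's bound gives

$$
\mathbb P\big(\langle H_i,H_j\rangle<-\Lambda\big)\le e^{-\lambda\Lambda}(1-\lambda^2)^{-(d-1)/2}\le e^{-\lambda\Lambda+d\lambda^2}=e^{-3T/16}.
$$

A union bound now gives $\mathbb P(\omega<k)\le4e^{-\Lambda/4}+e^{T/50-3T/16}<1/2$. ∎
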